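\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\call}{\mathsf{call}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\mat}{\mathsf{mat}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\dfa}{\textsc{dfa}}

\title[Shape, Rate, and Value]{Shape, Rate, and Value\\
Comparing Information in Infinite Games}
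\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when two finite-state descriptions of imperfect information in an
infinite game are equivalent. For indistinguishability relations given by
two-tape automata, we prove that isomorphism of information trees is
undecidable. This answers a question of Berwanger and Doyen for this form of
game equivalence. Two observers who report once each suffice, whereas with one
observer the problem is decidable and Ackermann-complete.

When moves are random, undecidability extends to ordinary Mealy machines. One
cannot decide whether two of them have the same value in all decision problems,
nor whether they deliver information at the same rate. In particular, equality
of entropy rates is undecidable for hidden Markov processes, even with strictly
positive rational transition probabilities.
\end{abstract}

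\maketitle

\section{Introduction}

What an agent can achieve in a game depends on what she learns while playing.
The same information can be supplied by very different mechanisms: a signal may
be renamed, spread over several rounds, or collected by someone else and handed
over later. Before replacing one mechanism by another, we would like to verify
that the two are equivalent.

Berwanger and Doyen~\cite{BD} consider two finite-state mechanisms for games of
infinite duration. In the first, a Mealy machine issues one observation per
round. In the second, a two-tape automaton specifies which histories look alike
to the player, and this allows an unbounded amount of information to arrive at
once. Either way, the information sets form a finitely branching tree with a
regular descendant relation. In their conclusion, the authors ask whether this
special structure makes bisimulation or other forms of game equivalence
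decidable.

In this paper, we compare information by its \emph{shape}, its \emph{rate}, and
its \emph{value}. All three comparisons turn out to be undecidable.

Two information structures have the same shape if their trees are isomorphic.
We show that this property is $\Pi^0_1$-complete, even if one of the trees is
fixed. The instances are full-information protocols with two observers, a class
for which strategy synthesis is decidable~\cite{BDS}, and each observer reports
at most once. Both numbers are optimal. We give a decision procedure for a class
of indistinguishability relations that covers all protocols with one observer,
and all protocols with one round of reports. On this class, the problem is
Ackermann-complete.

The other two comparisons apply when moves are drawn at random, and they are
undecidable already for Mealy machines. The value of information is the payoff
that it secures in a decision problem. Its rate is the Shannon entropy received
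per round, that is, the entropy rate of a hidden Markov process. A closed formula
for this quantity has been sought since the work of Blackwell in
1957~\cite{Bla57}. We prove that equality of entropy rates is
$\Pi^0_1$-complete, even when all transition probabilities are positive.
Consequently, no algorithm can express the rate in a notation for which equality
is decidable.

The lower bounds come from a single construction. From a counter program, we
build two automata that assign numbers to words. Every faulty computation
contributes the same numbers to both automata, in a different order. A correct
computation leaves a discrepancy, and all discrepancies have the same sign. They
therefore survive even when the numbers are aggregated into one real quantity.

\section{Basic Notions}

\subsection{Automata and counter programs}

We follow the notation of~\cite{BD}. A \emph{two-tape} \dfa\ over~$\Gamma$ is a
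deterministic finite automaton with input alphabet $\Gamma\times\Gamma$. It
recognises a relation between words of equal length. A \emph{Mealy automaton}
$(Q,\Gamma,\Sigma,q_\varepsilon,\delta,\lambda)$ has a transition function
$\delta\colon Q\times\Gamma\to Q$ and an output function
$\lambda\colon Q\times\Gamma\to\Sigma$. It defines the function
$\beta\colon\Gamma^+\to\Sigma$ that returns the last output, and we write
$\hat\beta(\tau)$ for the sequence of all outputs along~$\tau$. Relations that
are first-order definable from synchronous regular relations are effectively
regular~\cite{KN}, by a primitive recursive construction.

A \emph{counting automaton} over an alphabet~$A$ is a \dfa\ $\calD$ over
$A\times Z$, for some finite alphabet~$Z$ of witnesses. It defines the
\emph{counting function}
\[
  f(w):=\bigl|\{z\in Z^{|w|}\mid (w,z)\in L(\calD)\}\bigr|\qquad(w\in A^*).
\]
For convenience, we require that $\calD$ rejects at least one witness~$z$ for
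every~$w$. Two counting functions are \emph{equidistributed at length~$n$} if
they take each value equally often on~$A^n$. They are \emph{equidistributed} if
this holds at every length.

An \emph{instruction} on a counter~$i$ is one of $\inc_i$, $\dec_i$, $\reset_i$,
$\zero_i$. The first three add one, subtract one, and set the counter to zero.
The last one is a test and changes nothing. A word of instructions is
\emph{feasible} if, starting with all counters at zero, no counter ever becomes
negative and $\zero_i$ occurs only when counter~$i$ is zero. A \emph{counter
program} over a finite set~$I$ of instructions is a regular language
$K\subseteq I^+$, given by an automaton.

\begin{proposition}\label{prop:counter}
The question whether a counter program contains a feasible word is
\begin{enumerate}
\item[(i)] $\Sigma^0_1$-complete over $I=\{\inc_i,\dec_i,\zero_i\mid i=1,2\}$
  \textup{(Minsky~\cite{Min})};
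\item[(ii)] Ackermann-hard for programs with arbitrarily many counters that use
  only increments, decrements, and resets \textup{(Schnoebelen~\cite{Sch10})}.
\end{enumerate}
\end{proposition}

A problem belongs to the class Ackermann if it can be solved in time
$\mathrm{Ack}(p(n))$ for some primitive recursive~$p$. Hardness refers to
primitive recursive reductions~\cite{Sch16}.

\subsection{Information trees}

Let $\Gamma$ be a finite set of \emph{moves}, and call the words over~$\Gamma$
\emph{histories}. An \emph{indistinguishability relation} is an
equivalence~$\sim$ on histories that relates only words of equal length and
satisfies perfect recall: $\tau c\sim\tau'c'$ implies $\tau\sim\tau'$. It is
\emph{regular} if a two-tape \dfa\ recognises it. Its classes, the
\emph{information sets}, are the nodes of the \emph{information tree}
$\Gamma^*/_\sim$. The root is $\{\varepsilon\}$, and the successors of a
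node~$U$ are the information sets into which $U\Gamma$ splits. We compare these
trees as rooted trees without labels.

A \emph{protocol with $m$ observers} consists of Mealy automata defining
functions $\beta_0,\beta_1,\dots,\beta_m$ on~$\Gamma^+$, and of a set
$\call(\sigma)\subseteq\{1,\dots,m\}$ for each output symbol~$\sigma$
of~$\beta_0$. The player observes~$\beta_0$. When she sees~$\sigma$, each observer
in $\call(\sigma)$ \emph{reports} everything he has seen so far. Formally,
$\tau\sim\tau'$ holds if $\hat\beta_0(\tau)=\hat\beta_0(\tau')$ and, for all
nonempty prefixes $\rho,\rho'$ of $\tau,\tau'$ of equal length,
\[
  \hat\beta_i(\rho)=\hat\beta_i(\rho')\quad\text{for all }
  i\in\call(\beta_0(\rho)).
\]
This is a regular indistinguishability relation. A two-tape \dfa\ runs all the
machines on both tapes and records which of them have produced different outputs.

These protocols are a special case of the full-information protocols of
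Berwanger, Doyen, and Soullard~\cite{BDS}, where observers can receive reports as
well. With one observer, the two models define the same relations, because the
player already knows whatever she could report to him. The synthesis procedure
of~\cite{BDS} builds a finite structure bisimilar to the information tree. This
abstraction forgets how many successors of each kind a node has, so it does not
determine the tree up to isomorphism.

Without observers, information trees are regular trees, and isomorphism can be
decided in exponential time (Lohrey and Mathissen~\cite{LM}). For automatic trees
with a regular descendant relation, Kuske, Liu, and Lohrey~\cite{KLL} proved
undecidability already at height two. Like them, we encode values of counting
functions as degrees of nodes. However, their reduction takes infinitely many
copies of each subtree, so that only the \emph{set} of values matters.
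Information trees are finitely branching, and here every multiplicity has to be
matched exactly.

\subsection{Random moves}

Suppose that a Mealy automaton~$\calM$ reads moves $c_1,c_2,\dots$ drawn
uniformly and independently from~$\Gamma$. Its outputs $Y_1,Y_2,\dots$ then form
a hidden Markov process. For an output symbol~$y$, let $M_y(q,q')$ be the
probability of issuing~$y$ and moving to~$q'$ from state~$q$. We call $\calM$
\emph{positive} if all these numbers are nonzero. In that case, the pairs of
current state and last output form a Markov chain with a strictly positive
rational transition matrix.

The \emph{rate} of $\calM$ is
\[
  h(\calM):=\lim_{N\to\infty}\tfrac1N H(Y_1,\dots,Y_N),
\]
where $H$ denotes Shannon entropy with natural logarithms. For a positive
automaton, the limit does not depend on the initial state and equals the entropy
rate of the stationary process. It can be computed to any precision, since the
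bounds of Birch~\cite{Bir} converge to it from above and from below
(see~\cite[Theorem~4.5.1]{CT}).

Blackwell~\cite{Bla57} expressed the rate as an integral with respect to an
implicitly defined measure. It is analytic in the transition probabilities when
these are positive (Han and Marcus~\cite{HM}), and it can be written as a
Lyapunov exponent (Jacquet, Seroussi, and Szpankowski~\cite{JSS}). The
undecidability results known to us concern other quantities: Lyapunov exponents
of matrices with entries of both signs~\cite{TB}, the capacity of channels with
memory~\cite{EP}, and thresholds for the total variation
distance~\cite{Kie}. Whether two hidden Markov processes have the same law is
decidable, by the equivalence test for weighted automata~\cite{Schu}.

Finally, a \emph{decision problem} consists of a finite set~$B$ of actions and a
payoff function $r\colon B\times\Gamma\to\Q$. The player watches the outputs and
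then chooses an action, which is evaluated against the first move. The
\emph{value} of~$\calM$ for~$r$ is
\[
  \val(\calM,r):=\sup_{N}\ \max_{s\colon\Sigma^N\to B}\
  \mathbb{E}\bigl[r(s(Y_1\dots Y_N),c_1)\bigr].
\]
Having the same value for every decision problem is Blackwell's equivalence of
experiments~\cite{Bla53}, with the first move as the unknown parameter.

\section{Faulty Computations Cancel Out}\label{sec:cancel}

We first describe every error in a word of instructions as a coincidence between
two numbers. Benedikt, Duff, Sharad, and Worrell~\cite{BDSW} detect illegal
decrements by a product that vanishes at such a coincidence. Boiret,
Pi\'orkowski, and Schmude~\cite{BPS} add a zero test by multiplying over all
values that the counter must avoid. We adapt these two ideas to sets of
positions.

Let $u=u_1\dots u_n\in I^*$. An \emph{$i$-segment} of~$u$ is a maximal interval of
positions containing neither $\reset_i$ nor $\zero_i$. To each position~$j$, we
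associate two sets $X_j^0,X_j^1$ of positions.
\begin{itemize}
\item If $u_j=\dec_i$, then $X_j^0$ and $X_j^1$ consist of the occurrences of
  $\inc_i$ and of $\dec_i$, respectively, that lie strictly before~$j$ in its
  $i$-segment.
\item If $u_j=\inc_i$ and the $i$-segment of~$j$ is immediately followed by
  $\zero_i$, then $X_j^0$ is defined as above, and $X_j^1$ consists of \emph{all}
  occurrences of $\dec_i$ in the segment.
\item In every other case, $X_j^0=\varnothing$ and $X_j^1=\{j\}$.
\end{itemize}
We call $j$ a \emph{fault} of $u$ if $|X_j^0|=|X_j^1|$.

\begin{lemma}\label{lem:fault}
A word of instructions is feasible if, and only if, it has no fault.
\end{lemma}

\begin{proof}
Along a feasible word, counter~$i$ is zero at the start of each $i$-segment.
Hence, a word is feasible exactly when, for every~$i$ and every $i$-segment,
\begin{enumerate}
\item no prefix of the segment contains more $\dec_i$ than $\inc_i$, and
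\item if the segment is followed by $\zero_i$, it does not contain more $\inc_i$
  than $\dec_i$.
\end{enumerate}
Condition~(1) fails if, and only if, some $\dec_i$ is preceded in the segment by
equally many $\inc_i$ and $\dec_i$, that is, if some decrement is a fault. For
condition~(2), consider a segment followed by $\zero_i$ with $p$ increments and
$q$ decrements of counter~$i$. As $j$ ranges over the increments, $|X_j^0|$ takes
the values $0,\dots,p-1$, whereas $|X_j^1|=q$. Thus, one of the increments is a
fault if, and only if, $q<p$.
\end{proof}

Next, we attach two bits to each instruction. Let
$A:=I\times\{0,1\}\times\{0,1\}$, and view a word $w\in A^n$ as a triple
$(u,s,s')$ with $u\in I^n$ and $s,s'\in\{0,1\}^n$. We call $w$ \emph{even} or
\emph{odd} according to the number of ones in $ss'$. Each bit selects one of the
two sets at its position, and the \emph{weight} of~$w$ is their total size:
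\[
  \wt(w):=\sum_{j=1}^n\bigl(|X_j^{s_j}|+|X_j^{s'_j}|\bigr).
\]
For a counter program~$K$, we set
\[
  f_K(w):=\begin{cases}
    \wt(w)&\text{if $u\in K$ and $w$ is odd,}\\
    \wt(w)&\text{if $u\notin K$ and $w$ is even,}\\
    0&\text{otherwise.}
  \end{cases}
\]

This is a counting function with witness alphabet $Z=\{0,1,2\}\times\{0,1\}$. An
accepted witness has exactly one nonzero entry on its first track, at a
position~$j$, and exactly one on its second track, at a position~$\ell$. The
automaton checks that $\ell\in X_j^{s_j}$ if the first entry is~$1$, and that
$\ell\in X_j^{s'_j}$ if it is~$2$. These are first-order conditions on the marked
word, hence regular. It also checks that $w$ is odd exactly when $u\in K$.

We compare $f_K$ with the function $f_\varnothing$ of the empty program. The
splitting by parity goes back to Prouhet's construction of sets of integers with
equal power sums~\cite{Pro}. Using two bits per position gives the difference a
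definite sign.

\begin{lemma}[Cancellation Lemma]\label{lem:cancel}
Let $K$ be a counter program and $n\in\N$.
\begin{enumerate}
\item[(i)] If $K$ contains no feasible word of length~$n$, then $f_\varnothing$
  and $f_K$ are equidistributed at length~$n$.
\item[(ii)] Otherwise, let $\varphi$ be a smooth real function on an interval
  containing the values of $f_\varnothing$ and $f_K$ on $A^n$, such that its
  derivative of order $2n$ is strictly positive. Then,
  \[
    \sum_{w\in A^n}\varphi(f_\varnothing(w))>\sum_{w\in A^n}\varphi(f_K(w)).
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
The two functions agree on all words $(u,s,s')$ with $u\notin K$. It is therefore
enough to consider the words over each $u\in K$ of length~$n$. Note that
$n\ge1$ for such a~$u$.

(i) By Lemma~\ref{lem:fault}, the word $u$ has a fault~$j$. Flipping the
bit~$s_j$ preserves the weight and changes the parity. It is thus a permutation
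of the words over~$u$ that turns $f_\varnothing$ into $f_K$.

(ii) There are as many even as odd words over~$u$, so the terms $\varphi(0)$ that
arise from the last clause in the definition of $f_\varnothing$ and $f_K$ cancel.
The contribution of~$u$ to the difference of the two sums is therefore
\[
  \Delta_u=\sum_{w\text{ even}}\varphi(\wt(w))-\sum_{w\text{ odd}}\varphi(\wt(w)),
\]
with $w$ ranging over the words over~$u$. Put $d_j:=|X_j^1|-|X_j^0|$, and extend
the weight to an affine function on the cube $[0,1]^{2n}$:
\[
  W(t,t'):=\sum_{j=1}^n\bigl(2|X_j^0|+(t_j+t'_j)\,d_j\bigr).
\]
At every vertex of the cube, $W$ takes a value of $f_\varnothing$ or of $f_K$.
Hence, it maps the whole cube into the domain of~$\varphi$. Now $\Delta_u$ is the
alternating sum of $\varphi\circ W$ over the vertices. Applying the fundamental
theorem of calculus in each of the $2n$ variables gives
\[
  \Delta_u=(d_1\cdots d_n)^2\int_{[0,1]^{2n}}\varphi^{(2n)}(W(t,t'))\,dt\,dt'.
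\]
The integral is positive. By Lemma~\ref{lem:fault}, it follows that $\Delta_u>0$
if $u$ is feasible, and $\Delta_u=0$ otherwise. Summing over~$u$ proves the claim.
\end{proof}

\begin{example}
The word $\inc_1\,\zero_1$ has a fault at its first position, where both sets are
empty. For the feasible word $\inc_1\,\dec_1\,\zero_1$, the pairs
$(|X_j^0|,|X_j^1|)$ are $(0,1)$, $(1,0)$, $(0,1)$. The even words over it have
weights $0,2,4,6$ with multiplicities $1,15,15,1$. The odd words have weights
$1,3,5$ with multiplicities $6,20,6$. These multisets differ, although their
power sums agree up to the fifth power.
\end{example}

Taking $\varphi=\exp$, we see that $f_\varnothing$ and $f_K$ are equidistributed
if, and only if, $K$ contains no feasible word. Equidistribution at any given
length is decidable. With the six instructions of
Proposition~\ref{prop:counter}(i), we thus obtain the following.

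\begin{theorem}\label{thm:equi}
There is a fixed counting function~$f$ such that the question whether a given
counting function is equidistributed with~$f$ is $\Pi^0_1$-complete.
\end{theorem}

\section{Isomorphism of Information Trees is Undecidable}

To turn a counting function into an information tree, we hide both its argument
and the witness from the player. The argument is disclosed first, all at once,
and the witness one round later.

\begin{theorem}\label{thm:iso}
The question whether two regular indistinguishability relations have isomorphic
information trees is $\Pi^0_1$-complete. Hardness holds for protocols with two
observers who each report at most once in a play, even if one of the two
protocols is fixed.
\end{theorem}

\begin{proof}
By K\H{o}nig's lemma, two finitely branching trees are isomorphic if, and only
if, their truncations at every depth are. The truncations of an information tree
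are computable, which gives the upper bound.

For the lower bound, let $\calD$ be a counting automaton over $A\times Z$
defining a function~$f$. We use the moves $\Gamma:=(A\times Z)\cup\{\#\}$. Before
the first~$\#$, observer~$1$ sees the $A$-component of each move and observer~$2$
sees its $Z$-component. From the first~$\#$ onwards, both see a constant symbol.
The player sees the symbol~$1$ at the first~$\#$. In the following round, she
sees~$2$ if $\calD$ accepts the word played before the first~$\#$. In all other
cases she sees~$0$. We set $\call(0)=\varnothing$, $\call(1)=\{1\}$, and
$\call(2)=\{2\}$.

Let $T(f)$ be the information tree of this protocol. For each~$n$, the set
$U_n:=(A\times Z)^n$ is an information set. Its successors are $U_{n+1}$ and the
sets
\[
  V_w:=\{(w,z)\#\mid z\in Z^n\},\qquad w\in A^n.
\]
The node $V_w$ has one successor for every accepted witness, and one further
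successor that gathers all the rejected ones. Its degree is thus $f(w)+1$. After
that, the player learns nothing, so each successor of~$V_w$ is the root of an
infinite path without branching.

The nodes $U_n$ are precisely those with infinitely many branching descendants.
For counting functions $f,g$ over~$A$, an isomorphism from $T(f)$ to $T(g)$ must
therefore map $U_n$ to~$U_n$, and it induces a degree-preserving bijection between
the nodes $V_w$ with $w\in A^n$. Conversely, any choice of such bijections, one
for each~$n$, extends to an isomorphism. Hence, $T(f)\cong T(g)$ if, and only if,
$f$ and $g$ are equidistributed, and Theorem~\ref{thm:equi} applies.
\end{proof}

In particular, isomorphism is undecidable for finitely branching automatic trees
with a regular descendant relation. So is elementary equivalence, since each
truncation of such a tree is described up to isomorphism by a first-order
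sentence.

\section{Which Information Trees Can Be Compared}

In the trees $T(f)$, a single round reveals an unbounded amount of information,
and an unbounded amount may remain to be revealed afterwards. We now show that
isomorphism becomes decidable when this combination is excluded.

Let $\sim$ be an indistinguishability relation recognised by a two-tape
\dfa~$\calR$. Two histories are \emph{interchangeable}, written
$\tau\approx\tau'$, if $\tau\pi\sim\tau'\pi$ for all $\pi\in\Gamma^*$. This
equivalence refines~$\sim$. It is regular, because it depends only on the state
that $\calR$ reaches on $(\tau,\tau')$. The \emph{width} of an information set is
the number of $\approx$-classes that it contains. We say that $\sim$ is
\emph{$k$-sparse} if every information set has at most $k$ successors of width
greater than~$k$. For a given~$k$, this is a first-order property, and hence
decidable.

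\begin{lemma}\label{lem:sparse}
Every protocol with one observer is $k$-sparse, for some $k$ polynomial in its
size. The same holds for any number of observers if, in each play, reports occur
in at most one round.
\end{lemma}

\begin{proof}
For each symbol $\sigma$ with $\call(\sigma)=\varnothing$, an information set has
at most one successor at which the player observes~$\sigma$. It remains to bound
the width of a successor at which a report occurs. With one observer, its
histories agree on both $\hat\beta_0$ and $\hat\beta_1$. Any two of them that
lead to the same states of the two Mealy automata are then interchangeable. In
the second case, no further report can occur, so any two of its histories that
lead to the same state of the player's automaton are interchangeable.
\end{proof}

\subsection{Describing information sets by vectors}

An \emph{affine description} of a forest consists of a finite set~$J$ of
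\emph{kinds}, an affine map $\Phi_\kappa\colon\Q^d\to\Q^d$ and a linear form
$m_\kappa\colon\Q^d\to\Q$ for each kind, and a vector $v(U)\in\Q^d$ for each
node~$U$. Every node other than a root has a kind, and we require the following
for all $U$ and~$\kappa$.
\begin{itemize}
\item The node $U$ has exactly $m_\kappa(v(U))$ successors of kind~$\kappa$.
\item If this number is nonzero, there is a node with vector $\Phi_\kappa(v(U))$
  whose subtree is isomorphic to the subtree at each of these successors.
\end{itemize}

The next lemma builds on the analysis in~\cite[Sections~4 and~5]{BD}, from which
we take interchangeability, the matrices of states, and the ranking of successors.

\begin{lemma}\label{lem:affine}
The information tree of a $k$-sparse regular relation has an affine description.
Its maps, its forms, and the vector of the root can be computed from $\calR$
and~$k$ in primitive recursive time.
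\end{lemma}

\begin{proof}
For an information set~$U$ of width~$m$, let $\tau_1<\dots<\tau_m$ be the
lexicographically least members of its $\approx$-classes. Let $\mat(U)$ be the
matrix whose $(i,j)$-entry is the state of~$\calR$ after reading
$(\tau_i,\tau_j)$. Every descendant of~$U$ has the form $[\tau_i\pi]_\sim$.
Whether $\tau_i\pi\sim\tau_j\pi'$ holds depends only on $\pi$, $\pi'$, and the
$(i,j)$-entry. Therefore, $\mat(U)$ determines the subtree at~$U$ up to
isomorphism.

If $U$ has width at most~$k$, its kind is $\mat(U)$. Otherwise, its kind is its
rank in $\{1,\dots,k\}$ among the siblings of width greater than~$k$, ordered by
their least histories. There are finitely many kinds. For each of them, the
histories whose information set has this kind form a first-order definable set.
So do the histories that are least in their information set. We can thus build a
\dfa\ over~$\Gamma$ whose state after a nonempty history~$\tau$ tells the kind of
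$[\tau]_\sim$ and whether $\tau$ is least in it. Let $d$ be its number of states,
and let $v(U)\in\N^d$ count the histories in~$U$ that lead to each state.

The corresponding vector for the set $U\Gamma$ is $Lv(U)$, where the matrix~$L$
counts the transitions between states. We define $m_\kappa(v)$ as the sum of the
entries of~$Lv$ at the states that signal a least history of kind~$\kappa$. Then
$m_\kappa(v(U))$ counts each successor of kind~$\kappa$ exactly once.

If $\kappa$ is a rank, we obtain $\Phi_\kappa(v)$ from $Lv$ by setting to zero the
entries at all states that do not signal kind~$\kappa$. A node~$U$ has at most one
successor of this kind, and if it exists, its vector is $\Phi_\kappa(v(U))$. If
$\kappa$ is a matrix, we use the \dfa\ to find an information set $U_\kappa$ of
this kind, and let $\Phi_\kappa$ be constant with value $v(U_\kappa)$. Kinds that
do not occur are discarded.
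\end{proof}

\subsection{Deciding isomorphism}

We refine an equivalence on vectors until it stabilises. The termination argument
is the one behind Hilbert's basis theorem, as used for polynomial automata
in~\cite{BDSW}.

\begin{theorem}\label{thm:sparse}
Given $k$ and two $k$-sparse regular indistinguishability relations, it is
decidable whether their information trees are isomorphic. The problem is
Ackermann-complete. Hardness holds for protocols with one observer who reports at
most once in a play.
\end{theorem}

\begin{proof}
For the upper bound, we apply Lemma~\ref{lem:affine} to both trees. Taking the
direct sum of the spaces and the disjoint union of the kinds gives an affine
description of the forest formed by the two trees. Here, each form is extended by
zero on the other summand.

We define equivalence relations $E_n$ on $\Q^d$. The relation $E_0$ contains all
pairs, and $(v,v')\in E_{n+1}$ if, for every $E_n$-class~$C$,
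\[
  \sum_{\kappa:\ \Phi_\kappa(v)\in C}m_\kappa(v)
  =\sum_{\kappa:\ \Phi_\kappa(v')\in C}m_\kappa(v').
\]
By induction, $E_{n+1}\subseteq E_n$, and the sequence is constant as soon as two
consecutive terms agree. Moreover, $(v(U),v(U'))\in E_n$ holds if, and only if, the
subtrees at the nodes $U$ and $U'$ are isomorphic up to depth~$n$. Indeed, assuming
this for~$n$, the displayed equations say that $U$ and~$U'$ have equally many
successors of each isomorphism type up to depth~$n$.

Let $b\ge2$ be the number of partitions of a set with $2|J|$ elements. We claim
that $E_n\subseteq\Q^{2d}$ is the common zero set of a family of polynomials of
degree at most~$b^n$. For the induction step, consider the $2|J|$ weighted points
\[
  (\Phi_\kappa(v),\,m_\kappa(v))\quad\text{and}\quad
  (\Phi_\kappa(v'),\,-m_\kappa(v')),\qquad\kappa\in J.
\]
We have $(v,v')\in E_{n+1}$ if, and only if, this list can be partitioned into
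blocks such that, in each block, the points are pairwise $E_n$-related and the
weights add up to zero. For a fixed partition, these conditions are polynomial
equations in $(v,v')$ of degree at most~$b^n$. The union of the $b$ resulting sets
is defined by all products of one polynomial per partition. This proves the claim.

Let $\mathfrak a_n$ be the ideal of rational polynomials that vanish on~$E_n$, and
fix a monomial order that refines the degree. Whenever $E_{n+1}\neq E_n$, choose
$p_n\in\mathfrak a_{n+1}\setminus\mathfrak a_n$ with least leading
monomial~$\mu_n$. By the claim, $\mu_n$ has degree at most $b^{n+1}$. No $\mu_i$
with $i<n$ divides $\mu_n$, since otherwise subtracting a multiple of
$p_i\in\mathfrak a_n$ from $p_n$ would contradict minimality.

The exponent vectors of $\mu_0,\mu_1,\dots$ thus form a sequence in $\N^{2d}$ in
which no term dominates an earlier one, and the entries of the $n$-th term are at
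most $b^{n+1}$. By the length bounds for Dickson's lemma~\cite{FFSS,Sch16}, such a
sequence has length at most $\ell:=\mathrm{Ack}(p(d+b))$, for a fixed primitive
recursive function~$p$. Hence, the two trees are isomorphic if, and only if, their
truncations at depth~$\ell$ are. This can be tested in time elementary in $\ell$
and the input size.

For the lower bound, let $\calD$ be a counting automaton defining a function~$f$,
and let again $\Gamma=(A\times Z)\cup\{\#\}$. This time, the player herself sees
the $A$-components until the first~$\#$, and the observer sees the moves. At the
first~$\#$, the player sees whether $\calD$ accepts the preceding word, and if it
does, the observer reports. After that, she learns nothing. In the resulting tree
$S(f)$, the branching nodes form a copy of~$A^*$, and the node~$w$ carries $f(w)+1$
additional infinite paths. Thus, $S(f)\cong S(g)$ if, and only if,
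$g=f\circ\iota$ for an automorphism~$\iota$ of the tree~$A^*$.

Now let $K$ be a program over a set~$I$ of instructions without zero tests. Let
$f$ and $g$ agree with $f_\varnothing$ and $f_K$, respectively, on the words
$(u,s,s')$ with $u\in K$, and let them be zero elsewhere. Both are counting
functions. Define $\iota$ to flip the bit~$s_j$ at the first fault~$j$ of~$u$, if
there is one. In the absence of zero tests, the sets $X_j^0,X_j^1$ depend only on
$u_1\dots u_j$. Therefore, $\iota$ is an automorphism of the tree~$A^*$.

If $K$ has no feasible word, then $g=f\circ\iota$, and so $S(f)\cong S(g)$.
Conversely, if $S(f)\cong S(g)$, then $f$ and $g$ are equidistributed. So are
$f_\varnothing$ and $f_K$, because they agree whenever $u\notin K$. By
Lemma~\ref{lem:cancel}, the program $K$ then has no feasible word. We conclude by
Proposition~\ref{prop:counter}(ii) and Lemma~\ref{lem:sparse}.
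\end{proof}

\section{Rate and Value are Undecidable for Observations}

Theorem~\ref{thm:iso} needs a delayed report because a tree isomorphism cannot look
ahead, whereas the matching in the Cancellation Lemma does. An average over all
words is invariant under any matching. For comparisons based on averages, we can
therefore dispense with observers.

In this section, $I$ is the set of six instructions from
Proposition~\ref{prop:counter}(i), the alphabets $A$ and $Z$ are as in
Section~\ref{sec:cancel}, and $\alpha:=|A|+1$.

\subsection{The rate of information}

We build a process that issues random letters from~$A$, interrupted by occasional
bits. The bias of each bit encodes the value of a counting function on the letters
since the previous bit. Let $\varepsilon_n:=2^{-(n+2)}|Z|^{-n}$. Note that
$0\le\varepsilon_nf(w)\le\frac14$ for every counting function~$f$ with witness
alphabet~$Z$ and every $w\in A^n$.

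\begin{lemma}\label{lem:process}
From a counting automaton over $A\times Z$ defining a function~$f$, we can
construct a positive Mealy automaton $\calM_f$ with output alphabet $A\cup\{0,1\}$
that has the following property. Conditionally on any output history that ends
with a bit followed by a word $w\in A^n$, each letter of~$A$ is the next output
with probability $1/\alpha$, and the bits $0$ and~$1$ have the respective
probabilities
\[
  \frac{1+\varepsilon_nf(w)}{2\alpha}\qquad\text{and}\qquad
  \frac{1-\varepsilon_nf(w)}{2\alpha}.
\]
\end{lemma}

\begin{proof}
Let $(Q,A\times Z,q_\varepsilon,\delta,F)$ be the counting automaton. The state set
of $\calM_f$ is $P:=Q\times\{0,1\}$, with initial state $(q_\varepsilon,0)$. A move
is a tuple
\[
  (x,z,b,e,e',p)\in(A\cup\{\#\})\times Z\times\{0,1\}^3\times P,
\]
so the components of a random move are uniform and independent. In a state
$(q,\theta)$, the move has the following effect.
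\begin{itemize}
\item If $x\in A$, the output is~$x$, and the tentative next state is
  $(\delta(q,(x,z)),\theta)$.
\item If $x=\#$, the output is $\theta$ in case $q\in F$ and $e=0$, and it is~$b$
  otherwise. The tentative next state is $(q_\varepsilon,0)$.
\item If $e'=0$, the automaton enters the tentative state. If $e'=1$, it
  \emph{jumps} to the state~$p$ instead.
\end{itemize}
With $e=e'=1$, every combination of output and next state can be obtained from
every state. Thus, $\calM_f$ is positive. The claim about the letters of~$A$ is
immediate.

Now condition on an output history as in the statement, and on $x=\#$ in the next
move. The state entered in the round of the previous bit depends only on the
components $e',p$ of that round. These components are independent of the
conditioning, and so are the components $z,e',p$ of the following $n$ rounds.

If a jump occurs in one of these $n+1$ rounds, the current bit~$\theta$ is uniform
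and independent of~$q$, so the output is a fair bit. With probability
$2^{-(n+1)}$, no jump occurs. In that case, $\theta=0$, and $q\in F$ holds with
probability $f(w)/|Z|^n$. If, in addition, $e=0$, the output is~$0$. Altogether,
the output is forced to be~$0$ with probability $\varepsilon_nf(w)$, and it is a
fair bit otherwise.
\end{proof}

\begin{theorem}\label{thm:rate}
The question whether two positive Mealy automata have the same rate is
$\Pi^0_1$-complete. Hardness holds even if one of the automata and the output
alphabet are fixed. In particular, equality of entropy rates is undecidable for
functions of finite Markov chains with strictly positive rational transition
matrices.
\end{theorem}

\begin{proof}
The upper bound holds because rates can be computed to any precision.

For the lower bound, we calculate $h(\calM_f)$. A bit with probabilities
$(1\pm\xi)/2$ has entropy $\ln2-\psi(\xi)$, where
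\[
  \psi(\xi):=\frac{(1+\xi)\ln(1+\xi)+(1-\xi)\ln(1-\xi)}{2}
  =\sum_{k\ge1}\frac{\xi^{2k}}{2k(2k-1)}.
\]
By Lemma~\ref{lem:process}, after an output history that ends with a bit followed
by $w\in A^n$, the next output has entropy
\[
  \ln\alpha+\tfrac1\alpha\bigl(\ln2-\psi(\varepsilon_nf(w))\bigr).
\]
For $t>n$, the history $Y_1\dots Y_t$ ends in this way with probability
$\alpha^{-(n+1)}$. The probability that it contains no bit tends to zero as $t$
grows. Hence, the conditional entropies $H(Y_{t+1}\mid Y_1,\dots,Y_t)$ converge,
and by the chain rule their limit is the rate:
\begin{equation}\label{eq:rate}
  h(\calM_f)=\ln\alpha+\frac{\ln2}{\alpha}
  -\sum_{n\ge0}\alpha^{-(n+2)}\sum_{w\in A^n}\psi(\varepsilon_nf(w)).
\end{equation}

The power series of~$\psi$ shows that all its derivatives of even order $2n\ge2$
are strictly positive on $[0,1)$. We can thus apply Lemma~\ref{lem:cancel} at each
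length~$n$, with $\varphi(x)=\psi(\varepsilon_nx)$. If $K$ has no feasible word of
length~$n$, the inner sum in~\eqref{eq:rate} is the same for $f_\varnothing$ and
for $f_K$. Otherwise, it is strictly greater for $f_\varnothing$. Consequently,
\[
  h(\calM_{f_\varnothing})\le h(\calM_{f_K}),
\]
with equality if, and only if, $K$ contains no feasible word. The automaton
$\calM_{f_\varnothing}$ does not depend on~$K$, so
Proposition~\ref{prop:counter}(i) completes the proof.
\end{proof}

If we give up positivity, two output symbols suffice. Spelling out each of the 26
symbols as five bits, over five rounds, divides both rates by five.

\begin{corollary}\label{cor:formula}
Consider any set of finite expressions denoting real numbers, such that the true
equations between expressions can be recursively enumerated. Then no algorithm
computes, for every positive Mealy automaton, an expression in this set for its
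rate.
\end{corollary}

\begin{proof}
With such an algorithm, the $\Pi^0_1$-hard problem of Theorem~\ref{thm:rate} would
be recursively enumerable.
\end{proof}

The corollary applies to rational linear combinations of logarithms of positive
rationals, which express the rates of fully observed rational Markov chains. If
Schanuel's conjecture holds, it also applies to first-order definitions in the real
exponential field, whose theory is then decidable~\cite{MW}. This covers all finite
formulas built from arithmetic operations, roots, real exponentials, and logarithms.

The same automata settle a related comparison. The \emph{Lyapunov exponent} of a
finite family $(M_y)$ of square matrices is
$\lim_N\frac1N\,\mathbb E\ln\|M_{y_1}\cdots M_{y_N}\|$, where the indices are drawn
uniformly and independently.

\begin{corollary}
Equality of Lyapunov exponents is undecidable for finite families of matrices with
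strictly positive rational entries.
\end{corollary}

\begin{proof}
Take the $\alpha+1$ matrices $M_y$ of~$\calM_f$. By positivity, the norm of
$M_{y_1}\cdots M_{y_N}$ agrees, up to constant factors, with the sum of its row at
the initial state. This sum is the probability of the output history
$y_1\dots y_N$. Its logarithm is the sum of the logarithms of the successive
conditional probabilities, which Lemma~\ref{lem:process} gives from the first bit
onwards. A uniformly random history of length greater than~$n$ ends with a bit
followed by a given $w\in A^n$ with probability $2(\alpha+1)^{-(n+1)}$. Averaging
over the next symbol, we find that the exponent is
\[
  c-\sum_{n\ge0}2(\alpha+1)^{-(n+2)}\sum_{w\in A^n}\chi(\varepsilon_nf(w)),
\]
where $c$ does not depend on~$f$ and
$\chi(\xi):=-\ln(1-\xi^2)=\sum_{k\ge1}\xi^{2k}/k$. We conclude as for
Theorem~\ref{thm:rate}.
\end{proof}

\subsection{The value of information}

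For our last comparison, the biased bit serves as a hint about the first move.

\begin{theorem}\label{thm:value}
There is a fixed Mealy automaton~$\calN$ for which it is undecidable whether a given
Mealy automaton over the same moves has the same value as $\calN$ in every decision
problem.
\end{theorem}

\begin{proof}
Let $\calD$ be a counting automaton over $A\times Z$ defining a function~$f$. We
construct a Mealy automaton $\calN_f$ over the moves
$(A\cup\{\#\})\times Z\times\{0,1\}$. In the first round, it stores the last
component~$\theta$ of the move and outputs a blank symbol. On each subsequent move
$(x,z,b)$ with $x\in A$, it feeds $(x,z)$ to~$\calD$ and outputs~$x$. On the first
subsequent move with $x=\#$, it outputs $\theta$ if $\calD$ is in an accepting
state, and $b$ otherwise. From then on, it outputs only blanks.

Almost surely, the player sees a word~$w$ followed by a bit~$y$. Each pair $(w,y)$
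with $w\in A^n$ has probability $\alpha^{-(n+1)}/2$. Given this pair, $\theta=y$
holds with probability $(1+\xi_w)/2$, where $\xi_w:=f(w)/|Z|^n$. The other components
of the first move are independent of $\theta$ and the outputs.

For a decision problem~$r$, let $V(\rho)$ be the best expected payoff when
$\theta=1$ has probability~$\rho$ and the other components are uniform. Since
payoffs are bounded and the bit arrives almost surely, we have
\begin{equation}\label{eq:value}
  \val(\calN_f,r)=\sum_{n\ge0}\frac{\alpha^{-(n+1)}}{2}\sum_{w\in A^n}
  \Bigl(V\bigl(\tfrac{1+\xi_w}{2}\bigr)+V\bigl(\tfrac{1-\xi_w}{2}\bigr)\Bigr).
\end{equation}
If $K$ has no feasible word, this expression is the same for $f_\varnothing$ and
$f_K$, by Lemma~\ref{lem:cancel}(i).

Conversely, suppose that the two values agree for every~$r$. Every maximum of
finitely many rational affine functions arises as~$V$, and such maxima approximate
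every continuous convex function on $[0,1]$ uniformly. The right-hand sides
of~\eqref{eq:value} therefore also agree for $V(\rho)=e^{2\rho-1}$. For this
function, they read
\[
  \sum_{n\ge0}\alpha^{-(n+1)}\sum_{w\in A^n}\cosh\bigl(f(w)/|Z|^n\bigr).
\]
All derivatives of even order of $\cosh$ are positive. By Lemma~\ref{lem:cancel},
equality implies that $K$ has no feasible word. Thus,
$\calN:=\calN_{f_\varnothing}$ has the required property.
\end{proof}

\section{Conclusion}

Comparing information structures can be harder than solving games on them.
Protocols with two observers admit effective strategy synthesis, and yet we cannot
decide whether two of them yield the same information tree. For isomorphism, the
border lies between one and two observers, and between one and two rounds of reports
(Theorems~\ref{thm:iso} and~\ref{thm:sparse}). The proofs locate the difference in
the treatment of zero tests. An illegal decrement can be recognised when it happens,
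whereas a surplus increment shows only in hindsight.

For rate and value, restricting to observation functions does not help. The rate of
a positive hidden Markov process can be approximated as closely as we wish, but no
sound and effective proof system establishes all the identities between such rates.

Several questions remain. Our undecidable instances of isomorphism have nodes whose
degree is exponential in their depth. Does the problem become decidable when degrees
grow only polynomially? We have also not addressed bisimilarity of labelled
information trees for arbitrary two-tape automata. Finally,
Theorem~\ref{thm:rate} compares rates with one fixed computable real, using automata
with a growing number of states. We do not know whether the comparison is decidable
for a rational threshold, or for a fixed number of states.

\end{document}
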